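\documentclass[reqno,12pt]{amsart}

\title[Nested invariant subspaces, by duality]{Phase unwinding and
  nested invariant subspaces: a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Phase unwinding, Hardy spaces, inner function, invariant
  subspaces, weak compactness, multiscale decomposition.}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\sca}[1]{\left\langle #1 \right\rangle}
\newcommand{\cnj}[1]{\overline{#1}}
\newcommand{\hardy}[1]{\mathsf{H}^{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\begin{abstract}
We give a proof, a few lines long, of the theorem of Coifman and
Peyri\`ere that the projections on a decreasing sequence of invariant
subspaces converge in $\hardy{p}$, $1<p<\infty$. It does not go through
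the case $p=2$, interpolation, or convergence on a dense class.

We also deduce the $\hardy{p}$ convergence of their multiscale
expansion.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result
of Coifman and Peyri\`ere \cite[Theorem~1]{CP}, which governs the
convergence of the unwinding series of \cite{nahon,CS} and of
Malmquist-Takenaka series. It says that if $\PP_n$ are the projections
on a decreasing sequence of invariant subspaces, and $\PP_\infty$ is
the projection on their intersection, then $\PP_nf\to\PP_\infty f$ in
$\hardy{p}$ for $f\in\hardy{p}$ and $1<p<\infty$.

The proof in \cite{CP} has three stages. It starts from the theorem
for $p=2$, interpolates with a bound at an auxiliary exponent to treat
a dense class of functions, and then approximates $f$. Mashreghi and
Verreault \cite{MV}, who also allow factors that are not inner, take
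the span of the Cauchy kernels as the dense class; so do Kopaliani and
Machitidze \cite{KM} for Malmquist-Takenaka series. That argument is
direct when the inner functions tend to~$0$. A non-zero limit is a
separate case in \cite{MV}, and to recover the theorem one must still
identify this limit with the inner function of the intersection.

The proof below has one stage and treats all intersections alike. We
write the error as
\begin{equation*}
\|\PP_nf-\PP_\infty f\|_p=\sca{f-\PP_\infty f,\ \PP_nh_n},
\end{equation*}
with $h_n$ in the unit ball of the dual space. A weak limit of the
functions $\PP_nh_n$ is divisible by all the inner functions involved,
and so it is orthogonal to $f-\PP_\infty f$. The idea of applying weak
compactness to monotone families of projections goes back to Lorch
\cite{lorch} and Barry \cite{barry}; their theorems are not used here.

We also treat the second theorem of \cite{CP}, on the wavelet-like
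basis generated by
\begin{equation*}
\phi(x)=\frac{\Gamma(x-1+\mi)}{\sqrt{\pi}\,\Gamma(x-\mi)}.
\end{equation*}
The constructions and the theorems are those of \cite{CP}, but no
result of that paper is assumed.

\section{Preliminaries and notation}\label{prelim}

This section applies both to the unit disk, with boundary
${\mathbb T}$ and normalized arc length, and to the upper half plane,
with boundary ${\mathbb R}$ and Lebesgue measure. We fix
$1<p<\infty$, set $q=p/(p-1)$, and write $\sca{f,g}=\int f\cnj{g}$ for
$f\in L^p$ and $g\in L^q$. The Hardy space $\hardy{p}$ is viewed as a
closed subspace of $L^p$. A bounded analytic function is \emph{inner}
if it is unimodular almost everywhere on the boundary. A closed
subspace of $\hardy{2}$ is \emph{invariant} if it is stable under
multiplication by $z$ (on the disk), or by every $\e^{\mi tx}$ with
$t>0$ (on the half plane).

We recall three classical theorems \cite{hoffman,garnett}. They are
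the ones needed in \cite{CP} to define the operators $\PP_n$ and the
unwinding series.

\medskip\noindent\emph{Beurling and Lax.} The non-zero invariant
subspaces are the spaces $u\hardy{2}$ with $u$ inner. Moreover
$v\hardy{2}\subset u\hardy{2}$ if and only if $u$ divides $v$, that is,
$v/u$ is inner. In that case the same inclusion holds for every
exponent. We allow $u=0$ in order to represent the subspace $\{0\}$.

\medskip\noindent\emph{Factorization.} A non-zero $g\in\hardy{q}$ is
the product of an inner function $v$ and an outer function in
$\hardy{q}$, both unique up to unimodular constants. So
$g\in u\hardy{q}$ exactly when $u$ divides $v$ (for the direct
implication, factor $g/u$). In other words,
\begin{equation}\label{inner}
g\in u\hardy{q}\quad\Longleftrightarrow\quad
v\hardy{2}\subset u\hardy{2}.
\end{equation}
This is also valid for $u=0$, when both sides are false.

\medskip\noindent\emph{M.~Riesz.} The orthogonal projection $H$ of
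$L^2$ onto $\hardy{2}$ extends from $L^2\cap L^p$ to a bounded
projection of $L^p$ onto $\hardy{p}$, whose norm we call $C_p$ (see
\cite{brevig} for a short proof on ${\mathbb T}$). Hence
$H_uf=u\,H(\cnj{u}f)$ defines a projection of $L^p$ onto $u\hardy{p}$,
which inherits the symmetry of~$H$:
\begin{equation}\label{riesz}
\|H_uf\|_p\le C_p\|f\|_p,\qquad \sca{H_uf,g}=\sca{f,H_ug}
\qquad(f\in L^p,\ g\in L^q).
\end{equation}
Multiplying $u$ by a unimodular constant does not change $H_u$.

\medskip
From functional analysis we use that a bounded sequence in $L^q$ has a
weakly convergent subsequence, and that closed subspaces are weakly
closed.

\section{Unwinding on the torus}

\subsection{The unwinding series}

Let $f_0=f\in\hardy{p}$ and let $v_1,v_2,\dots$ be inner functions,
which may depend on $f$. As long as $H_{v_{n+1}}f_n\ne0$, write
\begin{equation*}
H_{v_{n+1}}f_n=w_{n+1}f_{n+1},\qquad g_n=f_n-w_{n+1}f_{n+1},
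\end{equation*}
with $w_{n+1}$ inner and $f_{n+1}$ outer. With $u_0=1$ and
$u_n=w_1\cdots w_n$, this gives
\begin{equation}\label{unwinding}
f=\sum_{0\le k<n}u_kg_k+u_nf_n.
\end{equation}
Since $H_{v_{k+1}}g_k=0$, the term $u_kg_k$ is orthogonal to
$u_kv_{k+1}\hardy{q}$. For $k<n$ this space contains $u_n\hardy{q}$,
because $v_{k+1}$ divides $w_{k+1}$. Thus $H_{u_n}$ annihilates the sum
in~\eqref{unwinding}, and the remainder $u_nf_n$ equals $H_{u_n}f$. We
are led to find the limit of these projections.

\subsection{Decreasing sequences of invariant subspaces}

Here is Theorem~1 of \cite{CP}. Its hypotheses $\V_0=\hardy{2}$ and
$f\in\hardy{p}$ are not needed.

\begin{theorem}\label{main}
Let $\V_0\supset\V_1\supset\cdots$ be invariant subspaces of
$\hardy{2}$, with intersection $\V_\infty$. For $0\le n\le\infty$,
write $\V_n=u_n\hardy{2}$ and $\PP_n=H_{u_n}$. If $1<p<\infty$ and
$f\in L^p$, then
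\begin{equation*}
\lim_{n\to\infty}\|\PP_nf-\PP_\infty f\|_p=0.
\end{equation*}
\end{theorem}

\begin{proof}
Put $F=f-\PP_\infty f$. As $u_\infty\hardy{p}\subset u_n\hardy{p}$, we
have $\PP_nF=\PP_nf-\PP_\infty f$. Choose $h_n$ in the unit ball of
$L^q$ such that
\begin{equation*}
\|\PP_nF\|_p=\sca{\PP_nF,h_n}=\sca{F,\PP_nh_n}.
\end{equation*}
By~\eqref{riesz} the sequence $\PP_nh_n$ is bounded in $L^q$. So
$\limsup\|\PP_nF\|_p=\sca{F,g}$, where $g$ is the weak limit of a
subsequence. We may suppose $g\ne0$.

Each space $u_m\hardy{q}$, $m<\infty$, contains $\PP_nh_n$ for
$n\ge m$, hence contains~$g$. By~\eqref{inner}, the inner factor $v$
of $g$ satisfies $v\hardy{2}\subset\bigcap_m\V_m=\V_\infty$.
By~\eqref{inner} again, $g\in u_\infty\hardy{q}$. Therefore
$\sca{F,g}=\sca{f,\,g-\PP_\infty g}=0$.
\end{proof}

\begin{corollary}\label{series}
If $\V_0=\hardy{2}$ and $f\in\hardy{p}$, then
$\sum_{n\ge0}(\PP_n-\PP_{n+1})f$ converges in $\hardy{p}$ to
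$f-\PP_\infty f$.
\end{corollary}

Indeed, the partial sums are $f-\PP_nf$. In particular, an unwinding
series $\sum u_kg_k$ which does not terminate converges to
$f-\PP_\infty f$. Its sum is $f$ if the zeros $z_j$ of all the $v_n$,
counted with multiplicity, satisfy $\sum(1-|z_j|)=\infty$, for then
$\V_\infty=\{0\}$ by the Blaschke condition.

\subsection{Malmquist-Takenaka series}

For $|a|<1$, let
\begin{equation*}
b_a(z)=\frac{z-a}{1-\cnj{a}z},\qquad
e_a(z)=\frac{\sqrt{1-|a|^2}}{1-\cnj{a}z}.
\end{equation*}
The space $b_a\hardy{2}$ consists of the functions of $\hardy{2}$
vanishing at $a$. By Cauchy's formula, these are the ones orthogonal
to the unit vector $e_a$. So, for $u$ inner,
\begin{equation}\label{rankone}
H_uf-H_{ub_a}f=\sca{f,ue_a}ue_a.
\end{equation}
This holds for $f\in L^2$, and then for $f\in L^p$ by continuity, since
$e_a\in L^p\cap L^q$.

Take $u_n=b_{a_0}\cdots b_{a_{n-1}}$ with $\sum(1-|a_n|)=\infty$.
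Corollary~\ref{series} then says that every $f\in\hardy{p}$ is the sum
of its Malmquist-Takenaka series $\sum\sca{f,u_ne_{a_n}}u_ne_{a_n}$, a
result credited in \cite{CP} to Szab\'o and to Qian et al.

\section{The half plane}

\subsection{Limits of projections}

The proof of Theorem~\ref{main} relies only on Section~\ref{prelim},
so it is valid on ${\mathbb R}$ word for word.
Formula~\eqref{rankone} also holds, for $\Im a>0$, with
\begin{equation*}
b_a(x)=\frac{x-a}{x-\cnj{a}},\qquad
e_a(x)=\frac{\sqrt{\Im a/\pi}}{x-\cnj{a}}.
\end{equation*}
For two-sided series we need one more standard remark (compare
\cite[Proposition~3.13]{KL} for $p=2$).

\begin{lemma}\label{dominated}
If inner functions $u_n$ converge almost everywhere on ${\mathbb R}$
to an inner function $u$, then $H_{u_n}f\to H_uf$ in $L^p$ for all
$f\in L^p$.
\end{lemma}

\begin{proof}
Apply dominated convergence to the right-hand side of
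\begin{equation*}
\|H_{u_n}f-H_uf\|_p\le
C_p\|(u_n-u)f\|_p+\|(u_n-u)H(\cnj{u}f)\|_p.\qedhere
\end{equation*}
\end{proof}

\subsection{Three inner functions}

With $r=\e^{-2\pi}$, let
\begin{equation*}
G(z)=\frac{\sin\pi(\mi-z)}{\sin\pi(\mi+z)}
=\frac{\e^{2\mi\pi z}-r}{1-r\e^{2\mi\pi z}},\qquad
\Delta(z)=\prod_{k<0}G(2^kz).
\end{equation*}
The second expression shows that $G$ is inner, has period~$1$, and
satisfies $|1-G(z)|\le C|z|$ for $\Im z\ge0$. Hence the product
converges uniformly on bounded subsets of the closed half plane,
$\Delta$ is inner, and $|1-\Delta(z)|\le C|z|$. The functions
$\Delta_n(z)=\Delta(2^nz)$ satisfy
\begin{equation}\label{scale}
\Delta_{n+1}(z)=G(2^nz)\Delta_n(z),\qquad
\lim_{n\to-\infty}\Delta_n(z)=1\qquad(\Im z\ge0).
\end{equation}

If $\Im z>0$ and $n\to+\infty$, then $G(2^nz)\to-r$, so that
$\Delta_n(z)\to0$. A function $g\in\Delta_n\hardy{2}$ obeys
$|g(z)|\le c_z|\Delta_n(z)|\,\|g\|_2$, where $c_z$ is the norm of
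evaluation at $z$. Consequently the spaces $\Delta_n\hardy{2}$ decrease
to $\{0\}$.

\begin{lemma}\label{gamma}
The function $\theta(z)=\Gamma(z+\mi)/\Gamma(z-\mi)$ is inner. For real
$x$,
\begin{equation}\label{shift}
\theta(x)=\frac{x-\mi}{x+\mi}\,\theta(x+1),
\end{equation}
and, as the integer $N$ tends to $+\infty$,
\begin{equation*}
N^{-2\mi}\theta(x+N)\to1,\qquad -N^{-2\mi}\theta(x-N)\to G(x).
\end{equation*}
\end{lemma}

\begin{proof}
Relation~\eqref{shift} comes from $\Gamma(s+1)=s\Gamma(s)$. As in
\cite{CP}, we use Gauss's product and the reflection formula. The
function $\theta$ is analytic for $\Im z>-1$, and Gauss's product gives
\begin{equation*}
\theta(z)=\lim_{N\to\infty}N^{2\mi}\prod_{k=0}^N
\frac{z+k-\mi}{z+k+\mi},
\end{equation*}
so $\theta$ is inner. By~\eqref{shift}, at a real point $x$ the finite
product equals $\theta(x)/\theta(x+1+N)$. This yields the first limit
at $x+1$, hence at every real point. The reflection formula gives
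$\theta(x)=-G(x)\theta(1-x)$. So
$\theta(x-N)=-G(x)\theta(1-x+N)$, and the second limit follows from
the first.
\end{proof}

\subsection{The multiscale expansion}

For $n,j\in{\mathbb Z}$, set
\begin{equation*}
\phi_{n,j}(x)=2^{n/2}\phi(2^nx-j)\,\Delta(2^nx).
\end{equation*}
The partial sums of the expansion of $f$, in lexicographic order, are
\begin{equation*}
S_{n,j}f=\sum_{m<n}\ \sum_{k\in{\mathbb Z}}\sca{f,\phi_{m,k}}\phi_{m,k}
+\sum_{k<j}\sca{f,\phi_{n,k}}\phi_{n,k}.
\end{equation*}
The next statement contains Theorem~6 of \cite{CP}.

\begin{theorem}
Let $1<p<\infty$ and $f\in\hardy{p}$. The series defining $S_{n,j}f$
converge in $\hardy{p}$, and
\begin{equation*}
\lim_{n\to+\infty}\ \sup_{j\in{\mathbb Z}}\|f-S_{n,j}f\|_p=0.
\end{equation*}
The functions $\phi_{n,j}$ form an orthonormal basis of $\hardy{2}$.
\end{theorem}

\begin{proof}
Let $u_{n,j}(x)=\theta(2^nx-j)\Delta_n(x)$ and $a=2^{-n}(j+1+\mi)$.
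From~\eqref{shift} and
$\phi(x)=\theta(x)/\bigl(\sqrt{\pi}(x-1+\mi)\bigr)$ we get
$u_{n,j+1}=u_{n,j}b_a$ and $\phi_{n,j}=u_{n,j}e_a$. Thus $\phi_{n,j}$ is
a unit vector of $\hardy{2}$ and, by~\eqref{rankone},
\begin{equation*}
\sca{f,\phi_{n,j}}\phi_{n,j}=H_{u_{n,j}}f-H_{u_{n,j+1}}f.
\end{equation*}
By Lemmas~\ref{dominated} and~\ref{gamma} and by~\eqref{scale},
$H_{u_{n,j}}f$ tends to $H_{\Delta_n}f$ as $j\to-\infty$ and to
$H_{\Delta_{n+1}}f$ as $j\to+\infty$, while $H_{\Delta_m}f\to f$ as
$m\to-\infty$. So all the series telescope and converge:
\begin{equation*}
S_{n,j}f=\sum_{m<n}\bigl(H_{\Delta_m}f-H_{\Delta_{m+1}}f\bigr)
+H_{\Delta_n}f-H_{u_{n,j}}f=f-H_{u_{n,j}}f.
\end{equation*}
Since $\Delta_n$ divides $u_{n,j}$, we have
$H_{u_{n,j}}=H_{u_{n,j}}H_{\Delta_n}$, on $L^2$ and hence on $L^p$.
Therefore $\|f-S_{n,j}f\|_p\le C_p\|H_{\Delta_n}f\|_p$, which tends
to~$0$ by Theorem~\ref{main}.

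For $p=2$, pairing with $f$ gives
$\|f\|_2^2=\sum_{m,k}|\sca{f,\phi_{m,k}}|^2$, so the system is
complete. Taking for $f$ the unit vector $\phi_{n,j}$ shows that it is
orthogonal to all the others.
\end{proof}

\end{document}
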